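\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\cQ{{\cal Q}}
\def\cV{{\cal V}}
\def\cL{{\cal L}}
\def\ddb{\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{center}
{\Large\bf Supersymmetric Bubbles with No Hyper-K\"ahler Base}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We construct smooth, horizonless, stably causal BPS solutions of six-dimensional supergravity on the blow-up of $\IC^2$ at any set of non-collinear points. They can be made asymptotic either to $AdS_3\times S^3$ or to $\IR^{1,4}\times S^1$. The base is a scalar-flat K\"ahler metric with no continuous holomorphic isometry, and the linear BPS equations are solved by differentiating its K\"ahler potential with respect to the moduli. We prove that, in contrast to the LeBrun-Burns solutions, no choice of local coordinates describes these backgrounds as a circle fibration over a fixed hyper-K\"ahler base.
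\end{abstract}

\tableofcontents

\section{Introduction}

The BPS equations of six-dimensional supergravity \cite{GMR,CM} come in layers \cite{BGSW}. The lowest layer is non-linear. It determines an ``almost hyper-K\"ahler'' four-dimensional base and a one-form, $\beta$, both of which may depend on the circle coordinate, $v$. The other layers are linear. The standard way to build smooth solutions is to bypass the non-linear problem by choosing a fixed, possibly ambipolar, hyper-K\"ahler base and a $v$-independent $\beta$. This covers the two-charge geometries \cite{LM,LMM}, the bubbled geometries \cite{BW,BGL}, the superstrata and their asymptotically flat extensions \cite{Hab,AF,Shig}, and the elliptical superstrata \cite{GHW}. Bases that depend on $v$ do appear in descendants of two-charge states \cite{LMT,GR}, but in the decoupling limit these geometries are coordinate transforms of two-charge ones.

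Bobev, Niehoff and Warner \cite{BNW} found another way to solve the lowest layer. They used the scalar-flat K\"ahler metrics with a $U(1)$ isometry due to LeBrun \cite{LeB91}, and let two of the three complex structures rotate with $v$. The linear layers then become the floating-brane equations of \cite{Float,Hair}. On the LeBrun-Burns metrics they obtained explicit solutions asymptotic to the near-horizon region of the D1-D5-P string, and Niehoff later treated more general axisymmetric LeBrun metrics \cite{Nie}. Among the problems left open in \cite{BNW} were to find more general bases and to make the solutions asymptotically flat.

There is a further issue, which is that the base depends on the choice of coordinates. The $U(1)$ that makes the LeBrun metrics tractable preserves the Killing spinors. We will see that, if this $U(1)$ is used as the fiber, the base becomes hyper-K\"ahler again, and in the LeBrun-Burns case it becomes flat. To leave the hyper-K\"ahler class one has to give up the isometry, and with it the method by which the linear equations were solved.

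In this paper we solve the linear equations by a method that needs no isometry. On any scalar-flat K\"ahler base, the first linear layer describes first-order deformations of the base and the second describes second-order deformations. Related connections between BPS data, prepotentials and deformations of the base were studied for hyper-K\"ahler bases in \cite{TWW}.

Our main result is the following. Let $X$ be the blow-up of $\IC^2$ at $n\geq3$ distinct points that do not lie on a complex line, and let $Y$ be the unit circle bundle in its canonical bundle. Choose any positive values for the areas of the $n$ exceptional curves, for $n$ fluxes $Q_1^i$, and for a radius $R$. Then there are BPS solutions on $\IR\times Y$ with these data such that:
\begin{itemize}
\item[(i)] They are smooth, they have a global time function, and they have no horizon.
\item[(ii)] They are asymptotic to $AdS_3\times S^3$ or to $\IR^{1,4}\times S^1$. Both choices are possible.
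\item[(iii)] No open set has coordinates in which the base is a fixed hyper-K\"ahler metric and $\beta$ is independent of $v$. Moreover, the only Killing vector that preserves the supersymmetries is the null one.
\end{itemize}
We know of no earlier smooth, horizonless solution with property (iii). The existence proof uses the implicit function theorem, so the solutions are exact but are not given in closed form.

In Section 2 we classify the $v$-independent bases and solve the linear system on them. Section 3 works out the collinear case explicitly. In Section 4 we move the points off the line and prove (i)--(iii). Section 5 contains our conclusions.

\section{The BPS equations on a K\"ahler base}

\subsection{The six-dimensional system}

We consider minimal ${\cal N}=(1,0)$ supergravity coupled to one tensor multiplet. A supersymmetric metric is independent of $u$ and has the form
\begin{equation}
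ds_6^2=-2H^{-1}\,\eta\,\big(du+k-\tfrac12Z_3\,\eta\big)+H\,ds_4^2\,,\qquad \eta\equiv dv+\beta\,,\qquad H\equiv\sqrt{Z_1Z_2}\,. \label{met}
\end{equation}
The base carries three anti-self-dual two-forms obeying $J^1J^2=J^3$ and the rest of the quaternion algebra. Let $\tilde d$ be the exterior derivative at fixed $v$, let a dot denote $\partial_v$, and set $D=\tilde d-\beta\wedge\partial_v$. The non-linear layer is
\begin{equation}
\tilde dJ^A=\partial_v(\beta\wedge J^A)\,,\qquad D\beta=*_4D\beta\,. \label{zero}
\end{equation}
One also defines $\hat\psi\equiv\frac1{16}\epsilon^{ABC}J^{A\,mn}\dot J^B_{mn}\,J^C$.

We need the remaining equations only when the bosonic fields are independent of $v$, although the $J^A$ may depend on it. They are given in Section 2 of \cite{BGSW}. We double the two-forms $\Theta_a$ of that paper and interchange their labels, and write $\pm$ for the self-dual and anti-self-dual parts. For $a=1,2$ the first linear layer is
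\begin{equation}
d\Theta_a=0\,,\qquad \Theta_a^-=2Z_a\hat\psi\,,\qquad \nabla^2Z_a=*_4(\Theta_a\wedge d\beta)\,, \label{one}
\end{equation}
and the second is
\begin{equation}
2(dk)^+=Z_1\Theta_2^++Z_2\Theta_1^++Z_3\,d\beta\,,\qquad \nabla^2Z_3=*_4\big(\Theta_1\wedge\Theta_2-4\hat\psi\wedge dk\big)\,. \label{two}
\end{equation}
These equations imply the equations of motion and the existence of four Killing spinors. The dilaton is proportional to $\log(Z_1/Z_2)$. With the convention $d*_4d=\nabla^2\,{\rm vol}_4$, the three-form is
\begin{equation}
2\,{\cal G}=-d\big[Z_1^{-1}(du+k)\wedge\eta\big]-*_4dZ_2+\eta\wedge\Theta_2\,. \label{flux}
\end{equation}

\subsection{The bases that do not depend on $v$}\label{bases}

Suppose that $ds_4^2$ and $\beta$ are independent of $v$. For each $v$ the $J^A$ form an orthogonal frame, of fixed norm, for the bundle $\Lambda^-$ of anti-self-dual forms. Hence $\dot J^A=\Psi J^A$, where $\Psi$ is a skew endomorphism of $\Lambda^-$ proportional to the commutator with $\hat\psi$. The connection coefficients of such a frame are fixed algebraically by the $\tilde dJ^A$, so the first equation in (\ref{zero}) is equivalent to
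\begin{equation}
\nabla J^A=\beta\otimes\Psi J^A\,. \label{nabJ}
\end{equation}
A second derivative shows that the curvature of $\Lambda^-$ is $d\beta\otimes\Psi$.

If $d\beta=0$ the base is locally hyper-K\"ahler. Where $d\beta\neq0$ we must have $\dot\Psi=0$, and the $v$-derivative of (\ref{nabJ}) then gives $\nabla\Psi=0$. This leaves two possibilities. Either $\Psi=0$, and the $J^A$ are a $v$-independent hyper-K\"ahler structure, or $\hat\psi$ is a K\"ahler form whose Ricci form is a non-zero multiple of $d\beta$. In the second case, self-duality of $d\beta$ says that the scalar curvature vanishes.

Conversely, every scalar-flat K\"ahler surface, $X$, gives a solution. With $d^c=i(\bar\partial-\partial)$, write its K\"ahler and Ricci forms as
\begin{equation}
J=\tfrac i2\,\ddb\Phi\,,\qquad \rho=-i\ddb f\,,\qquad f\equiv\log\det\big(\partial_{z_j}\partial_{\bar z_l}\Phi\big)\,.
\end{equation}
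Take ${\rm vol}_4=-\frac12J\wedge J$, so that the self-dual forms are the traceless $(1,1)$-forms. Now set
\begin{equation}
\beta=\tfrac12\,d^cf\,,\qquad J^1+iJ^2=w\,dz_1\wedge dz_2\,,\qquad J^3=-J\,,\qquad w\equiv e^{f/2-iv}\,. \label{struct}
\end{equation}
Both sides of the first equation in (\ref{zero}), for $J^1+iJ^2$, equal $\frac12\bar\partial f\wedge(J^1+iJ^2)$, and for $J^3$ both vanish. One also finds
\begin{equation}
d\beta=-\rho\,,\qquad \hat\psi=\tfrac12J\,.
\end{equation}
This is the rotating structure of \cite{BNW}, with $v$ rescaled and no isometry assumed. Globally, $v$ is the angle on the unit circle bundle, $Y$, of the canonical bundle of $X$. It has period $2\pi$, and $\eta$ and the $J^A$ are smooth on all of $Y$.

\subsection{Changes of frame}\label{frames}

The Killing spinors determine the null vector $\partial_u$ and the three-forms
\begin{equation}
\Xi^A=\eta\wedge J^A\,,
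\end{equation}
which live on the five-dimensional space of orbits of $\partial_u$ \cite{GMR}. Equations (\ref{zero}) are equivalent to $d\Xi^A=0$. The $\Xi^A$ fix their common factor, $\eta$, and the metric on $\ker\eta$, up to the rescaling
\begin{equation}
(\eta,\,J^A,\,ds_4^2)\to(\lambda\eta,\,\lambda^{-1}J^A,\,\lambda^{-1}ds_4^2)\,. \label{scale}
\end{equation}
They do not fix $\partial_v$, which can be any vector field transverse to $\ker\eta$.

By a \emph{hyper-K\"ahler frame} we mean local coordinates in which the metric has the form (\ref{met}), with $ds_4^2$ hyper-K\"ahler and with both $ds_4^2$ and $\beta$ independent of $v$. If $d\beta\neq0$ in such a frame, Section \ref{bases} shows that $\partial_v$ preserves the $\Xi^A$. Conversely, suppose that $\cL_N\Xi^A=0$ and $\eta(N)\neq0$. The forms $\iota_N\Xi^A$ are then closed and invariant, so choosing $\partial_v=N$ gives a hyper-K\"ahler frame.

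In the solutions of \cite{BNW}, the LeBrun isometry $\partial_\tau$ preserves the $\Xi^A$, and $\eta(\partial_\tau)$ is proportional to the derivative of the Toda function along the moment map. Wherever this derivative is non-zero, those solutions therefore have a hyper-K\"ahler frame. The change of frame is an analogue of the spectral inversion of Gibbons-Hawking solutions \cite{BBW,NW}.

\subsection{Solving the linear system by varying the base}\label{vary}

Let $\langle\alpha,\gamma\rangle=\frac12\alpha_{mn}\gamma^{mn}$ and $\tr\alpha=\langle\alpha,J\rangle$. For $(1,1)$-forms one has $*_4(\alpha\wedge\gamma)=\langle\alpha,\gamma\rangle-\tr\alpha\,\tr\gamma$, and for functions $\tr(i\ddb F)=\frac12\nabla^2F$. The first layer now says that $\Theta_a$ is a closed $(1,1)$-form with
\begin{equation}
Z_a=\tfrac12\tr\Theta_a\,,\qquad \nabla^2Z_a\,{\rm vol}_4+\rho\wedge\Theta_a=0\,. \label{oneK}
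\end{equation}
The two equations in (\ref{two}) are the traceless part and the trace of a single equation:
\begin{equation}
2(dk)^{1,1}=T\,,\qquad T\equiv Z_1\Theta_2+Z_2\Theta_1+\tfrac12\big(\nabla^2Z_3-\langle\Theta_1,\Theta_2\rangle\big)J-Z_3\,\rho\,. \label{twoK}
\end{equation}
Locally, this can be solved for $k$ if and only if $\ddb T=0$. We recall the argument in Section \ref{bubble}.

Consider a family of K\"ahler potentials, $\Phi_s$, on a fixed complex surface, depending on two parameters $s_1,s_2$. Write $\partial_a=\partial/\partial s_a$ and, at $s=0$, define
\begin{equation}
\Theta_a=\partial_aJ\,,\qquad Z_a=\tfrac12\,\partial_af\,,\qquad Z_3=R^2+\tfrac14\,\partial_1\partial_2\Phi\,, \label{sol}
\end{equation}
where $R$ is a constant. Differentiating the determinant gives
\begin{equation}
\partial_af=\tr\Theta_a\,,\qquad \partial_1\partial_2f=\nabla^2Z_3-\langle\Theta_1,\Theta_2\rangle\,.
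\end{equation}
Using also $\partial_a\rho=-2i\ddb Z_a$ and $\partial_1\partial_2J=2i\ddb Z_3$, the Leibniz rule yields
\begin{equation}
\partial_a(\rho\wedge J)=\nabla^2Z_a\,{\rm vol}_4+\rho\wedge\Theta_a\,,\qquad \partial_1\partial_2(\rho\wedge J)=-2i\,\ddb T\,. \label{key}
\end{equation}
A K\"ahler metric is scalar-flat precisely when $\rho\wedge J=0$. Thus \emph{every two-parameter family of scalar-flat K\"ahler metrics gives a local BPS solution through} (\ref{sol}). Conversely, for any solution of (\ref{oneK}) and (\ref{twoK}), the form $J+s_1\Theta_1+s_2\Theta_2+2is_1s_2\,\ddb Z_3$ is scalar-flat modulo $s_1^2$ and $s_2^2$.

A globally smooth $k$ requires more. On a holomorphic curve, $(dk)^{1,1}$ restricts to $dk$, and so
\begin{equation}
\int_ET=0 \label{bub}
\end{equation}
for every compact holomorphic curve $E$. These are the bubble equations.

\section{Explicit solutions}\label{explicit}

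\subsection{The LeBrun-Burns potential}

The LeBrun-Burns metrics \cite{LeB91} are smooth, asymptotically Euclidean, scalar-flat K\"ahler metrics on the blow-up of $\IC^2$ at distinct points $(a_i,0)$, $i=1,\dots,n$. They depend smoothly on parameters $m_i>0$, and the exceptional curve $E_i$ has area $\pi m_i$. Let $\tau=\arg z_2$ and let $\mu=\zeta^2$ be the moment map for $\partial_\tau$. Define
\begin{equation}
P_i=|z_1-a_i|^2+\mu+m_i\,,\quad \Sigma_i=\sqrt{P_i^2-4\mu m_i}\,,\quad G_i=\frac12\Big(\frac{P_i}{\Sigma_i}-1\Big)\,,\quad V=1+\sum_iG_i\,.
\end{equation}
The metric is
\begin{equation}
ds_4^2=\frac\mu V\,\vartheta^2+V\big(|dz_1|^2+d\zeta^2\big)\,,\qquad \vartheta=d\tau+A=\frac V{2\mu}\,d^c\mu\,. \label{LB}
\end{equation}
The curve $E_i$ lies over the segment $z_1=a_i$, $0\leq\mu\leq m_i$, which ends at the center $\Sigma_i=0$.

The K\"ahler potential is a Legendre transform:
\begin{equation}
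\log|z_2|^2=\partial_\mu U\,,\qquad \Phi=\mu\,\partial_\mu U-U\,,
\end{equation}
where $U=\mu\log\mu-\mu-|z_1|^2$ when all the $m_i$ vanish, and
\begin{equation}
\partial_{m_i}U=-\log\tfrac12\big(P_i+\Sigma_i-2m_i\big)\,.
\end{equation}
Direct differentiation gives
\begin{equation}
\mu\,\partial_\mu^2U=-\partial_{z_1}\partial_{\bar z_1}U=V\,,\qquad \partial_\mu\partial_{m_i}U=-\frac1{\Sigma_i}\,,\qquad \partial_{m_i}\partial_{m_j}U=\delta_{ij}\frac{G_i}{m_i}\,. \label{Uder}
\end{equation}
The first of these reproduces (\ref{LB}) and shows that
\begin{equation}
f=\log\mu-\log|z_2|^2\,,\qquad \eta=dv-d\tau+V^{-1}\vartheta\,.
\end{equation}
At large $r^2\equiv|z_1|^2+|z_2|^2$ one has $\Phi=r^2+\sum_im_i\log r^2+O(r^{-1})$.

\subsection{The fields and the bubble equations}

We generate a two-parameter family by changing the areas and stretching the $z_2$-plane:
\begin{equation}
m_i\to m_i+2s_1Q_1^i+2s_2Q_2^i\,,\qquad z_2\to e^\sigma z_2\,,\qquad \sigma\equiv h\,(s_1+s_2)\,. \label{fam}
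\end{equation}
Here $Q_a^i>0$, and $h$ is $0$ or $1$. The value of $h$ will select the asymptotics. The stretching shifts $U$ by $-2\sigma\mu$, so that
\begin{equation}
\partial_a\partial_\mu U=-2W_a\,,\qquad W_a\equiv h+\sum_i\frac{Q_a^i}{\Sigma_i}\,.
\end{equation}
At fixed $z_1,z_2$ it follows that $\partial_a\mu=2\mu W_a/V$ and $\partial_1\partial_2\Phi=4\mu W_1W_2/V-\partial_1\partial_2U$. Thus (\ref{sol}) becomes
\begin{equation}
Z_a=\frac{W_a}V\,,\qquad Z_3=R^2+\frac{\mu W_1W_2}V-\sum_i\frac{Q_1^iQ_2^i}{m_i}\,G_i\,. \label{Zs}
\end{equation}
These functions are smooth on $X$. The $Z_a$ are positive, and equal $Q_a^i/m_i$ at the $i$th center.

On a surface of constant $z_1$ one has
\begin{equation}
J=\tfrac12d\mu\wedge\vartheta\,,\qquad \Theta_a=d(\mu Z_a)\wedge\vartheta\,,\qquad \rho=-d(V^{-1})\wedge\vartheta\,,
\end{equation}
together with $\partial_1\partial_2f=4V^{-1}\partial_\mu Z_3-4Z_1Z_2$. Therefore $T$ restricts to $d(\mu Z_1Z_2+Z_3/V)\wedge\vartheta$. At $\mu=0$ we have $V=1$ and $Z_3=R^2$, while $V^{-1}=0$ at the center. Hence
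\begin{equation}
\frac1{2\pi}\int_{E_i}T=\frac{Q_1^iQ_2^i}{m_i}-R^2\,. \label{per}
\end{equation}

For arbitrary $Q_a^i$ we now introduce the \emph{reference fields}, denoted by a bar. They consist of the base, $Z_a$ and $\Theta_a$ given above, together with
\begin{equation}
\bar Z_3=\frac{\mu W_1W_2}V+R^2(2-V)\,,\qquad \bar k=\frac{\bar Z_3-R^2}V\,\vartheta\,. \label{ref}
\end{equation}
They solve the BPS equations away from the centers. Indeed, after reversing the signs of $\tau$ and ${\rm Im}\,z_1$, they are the solution of the equations in Section 2.2 of \cite{BNW} with
\[
L_1=L_2=0\,,\quad K^{(1)}=W_2\,,\quad K^{(2)}=W_1\,,\quad L_3=R^2(2-V)\,,\quad M=\tfrac12R^2\,,\quad \omega=0\,.
\]
When the bubble equations $Q_1^iQ_2^i=R^2m_i$ hold, $\bar Z_3$ agrees with (\ref{Zs}). The function $Z_3-R^2$ is then smooth and $\tau$-invariant, and vanishes at $\mu=0$. So $\bar k=(Z_3-R^2)\,d^c\mu/2\mu$ is smooth on $X$.

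\subsection{The flat frame and causality}

Define $\phi=v-\tau$, $t=u/R$, $y=Rv-t$ and $\tilde H=\sqrt{W_1W_2}$. Substituting (\ref{ref}) into (\ref{met}), the terms containing $\mu W_1W_2$ combine with the $\vartheta^2$ term in the base metric to give $\tilde H\mu\,d\phi^2$. The result is
\begin{equation}
\overline{ds}{}^2_6=\frac1{\tilde H}\Big[-\big(dt+R(V-1)\,d\phi\big)^2+\big(dy+RA\big)^2\Big]+\tilde H\big(|dz_1|^2+d\zeta^2+\zeta^2d\phi^2\big)\,. \label{LMmet}
\end{equation}
The same substitution puts the dilaton and three-form in their standard two-charge form. This is the known geometry \cite{LM,LMM} of $n$ circular supertubes of radii $\sqrt{m_i}$ in flat space, and the bubble equations are the usual radius relations. It is asymptotically flat for $h=1$.

For any metric of the form (\ref{met}),
\begin{equation}
g^{uu}=-H^{-1}\cQ\,,\qquad \cQ\equiv Z_1Z_2Z_3-|k|^2\,,
\end{equation}
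so $u$ is a time function if $\cQ>0$. For the reference fields,
\begin{equation}
\bar\cQ=\frac{R^2}V\Big(\tilde H^2-\frac{R^2(V-1)^2}\mu\Big)\,. \label{Qbar}
\end{equation}
If the bubble equations hold, the Cauchy-Schwarz inequality gives $\tilde H\geq h+R\sum_i\sqrt{m_i}/\Sigma_i$. Since $P_i\geq2\sqrt{\mu m_i}$, we also have
\begin{equation}
\frac{G_i}{\sqrt\mu}=\frac{2m_i\sqrt\mu}{\Sigma_i(P_i+\Sigma_i)}\leq\frac{\sqrt{m_i}}{\Sigma_i}-\frac{\sqrt{m_i}}{P_i+\Sigma_i}\,.
\end{equation}
Combining these bounds,
\begin{equation}
\bar\cQ\geq R^2H\Big(h+R\sum_i\frac{\sqrt{m_i}}{P_i+\Sigma_i}\Big)>0\,. \label{Qpos}
\end{equation}
By continuity this holds on all of $X$, including the centers.

\section{The new solutions}

We now move the points to $p_i=(a_i,b_i)$, with $b=(b_1,\dots,b_n)$ small, and call the blow-up $X_b$. This does not restrict the complex surface. Any distinct points have distinct $a_i$ in suitable linear coordinates, and rescaling $z_2$ then makes $b$ as small as we wish.

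We write $S^d$ for the smooth tensors whose Cartesian components satisfy $|\partial^jF|\leq C_jr^{d-j}$ at large $r$, for all $j$. Convergence in $S^d$ refers to these weighted bounds together with smooth convergence on compact sets. We write $S^d_o$ for the elements of $S^d$ whose average over $\tau$, at large $r$, lies in $S^{d-1}$.

\subsection{The base metrics}\label{newbase}

LeBrun proved by twistor methods that $X_b$ carries scalar-flat K\"ahler metrics for small $b$ \cite{LeB92}, and a general deformation theory is given in \cite{HV}. We need smooth dependence on the parameters and a precise expansion at infinity, so we give a direct construction using standard linear theory \cite{LMc,AP}.

Let $F_b$ be a family of diffeomorphisms of $\IC^2$, with $F_0$ the identity, that translate a small ball around $(a_i,0)$ to a ball around $p_i$ and equal the identity outside slightly larger balls. They lift to the blow-ups, and we use them to identify $X_b$ with $X_0$. If $\Phi_{LB}$ is the LeBrun-Burns potential, then $\Phi_{LB}\circ F_b^{-1}$ is a K\"ahler potential on $X_b$ for small $b$. It fails to be scalar-flat only on compact annuli. We look for a scalar-flat potential of the form
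\begin{equation}
\Phi=\Phi_{LB}\circ F_b^{-1}+\varphi+\lambda\,\ell\,,
\end{equation}
where $\ell$ is a fixed smooth function equal to $\log r^2$ at large $r$, $\lambda$ is a constant, and $\varphi$ belongs to the weighted H\"older space $C^{4,\alpha}_{-1/2}$ of functions decaying as $r^{-1/2}$.

At $b=0$, the linearized scalar curvature is a multiple of $L={\cal D}^*{\cal D}$, where ${\cal D}\varphi=\bar\partial\nabla^{1,0}\varphi$. This operator is asymptotic to the square of the flat Laplacian, $\Delta_0$. The only indicial root of $\Delta_0^2$ between $-1$ and $1$ is zero, with solutions $1$ and $\log r$. Hence $L:C^{4,\alpha}_{-1/2}\to C^{0,\alpha}_{-9/2}$ is Fredholm.

It is also injective. If $L\varphi=0$, integration by parts shows that $\nabla^{1,0}\varphi$ is a decaying holomorphic vector field, and this vanishes by the theorems of Hartogs and Liouville. The cokernel consists of the solutions of $L\varphi=0$ that are $O(r^{1/2})$. These have the form $c_1\log r+c_2$ plus a decaying term. Since $L\varphi$ is a divergence and $\log r$ carries non-zero flux at infinity, $c_1=0$, and injectivity then makes $\varphi$ constant. The same flux shows that $\int L\ell\neq0$.

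Thus $(\varphi,\lambda)\mapsto L(\varphi+\lambda\ell)$ is an isomorphism. The implicit function theorem gives scalar-flat potentials $\Phi(z;m,b)$ that equal $\Phi_{LB}$ at $b=0$. By elliptic regularity, $\varphi$ is a smooth function of $(m,b)$ with values in $S^{-1/2}$. Near $E_i$, the function $\Phi-m_i\log|z-p_i|^2$ is smooth on $X_b$, so $E_i$ still has area $\pi m_i$.

We claim that
\begin{equation}
\Phi=r^2+m\log r^2-\frac{2\,{\rm Re}(\bar d\cdot z)}{r^2}+S^{-2}\,,\qquad m=\sum_im_i\,,\qquad d=\sum_im_i\,p_i\,, \label{exp}
\end{equation}
with a remainder that depends smoothly on the parameters. To see this, write $\Phi=r^2+m\log r^2+\psi$ at large $r$, for some constant $m$ and some $\psi\in S^{-1/2}$. The first two terms are the Burns potential, which is exactly scalar-flat, so $\Delta_0^2\psi\in S^{-13/2}$. After $\psi$ is cut off, this source has finite moments up to second order. The multipole expansion of the logarithmic Green function of $\Delta_0^2$ then gives (\ref{exp}) for some vector $d$. The terms in this expansion are linear in the source and so inherit its smooth dependence on the parameters.

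To evaluate $m$ and $d$, note that
\begin{equation}
f=\frac m{r^2}+\frac{2\,{\rm Re}(\bar d\cdot z)}{r^4}+O(r^{-4})\,,\qquad \nabla^2f=-4\pi\sum_i\delta_{E_i}\,.
\end{equation}
The second equation holds because the metric is scalar-flat and $dz_1\wedge dz_2$ has a simple zero on each $E_i$. Green's identity with the harmonic functions $1$, $z_1$ and $z_2$ gives the values in (\ref{exp}). The formula for $m$ is a case of the mass formula of \cite{HL}.

\subsection{The bubble equations and the angular momentum one-form}\label{bubble}

The map $z_2\to e^\sigma z_2$ is a biholomorphism from $X_b$ to $X_{e^\sigma b}$. The family (\ref{fam}) therefore extends to a family of scalar-flat potentials on the fixed surface $X_b$:
\begin{equation}
\Phi_s=\Phi\big(z_1,\,e^\sigma z_2\,;\ m_i+2s_1Q_1^i+2s_2Q_2^i,\ e^\sigma b\big)\,.
\end{equation}
We define the fields by (\ref{sol}). The $\Theta_a$ and $Z_a$ are smooth on $X_b$, and $\int_{E_i}\Theta_a=2\pi Q_a^i$. The function $Z_3$ is also smooth, because the coefficient of the logarithm at $E_i$ is linear in $s$. By (\ref{key}), the first layer is solved and $\ddb T=0$.

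The periods of $T$ are smooth in $b$ and affine in the $Q_2^j$. At $b=0$ they are given by (\ref{per}), whose matrix of $Q_2$-derivatives is diagonal and invertible. For small $b$, the bubble equations (\ref{bub}) thus have a unique solution
\begin{equation}
Q_2^i=\frac{R^2m_i}{Q_1^i}+O(b)>0\,,
\end{equation}
which we adopt from now on. One can instead set $Q_1^i=Q_2^i$ and solve the bubble equations with the implicit function theorem. Everything below then gives solutions of minimal supergravity.

At large $r$, let $\delta$ denote the difference between a field and the reference field with the same $m_i$, $Q_a^i$, $R$ and $h$. By (\ref{exp}), the leading term of $\delta\Phi_s$ is a dipole in the $z_2$ direction, whose $\tau$-average vanishes. Hence $\delta\Phi_s$ and its $s$-derivatives lie in $S_o^{-1}$. Moreover,
\begin{equation}
\delta Z_3=\tfrac14\,\partial_1\partial_2\,\delta\Phi_s-\sum_i\Big(\frac{Q_1^iQ_2^i}{m_i}-R^2\Big)G_i\,,\qquad G_i\in S^{-2}\,.
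\end{equation}
The reference fields are $\tau$-invariant, with $Z_a,\Theta_a\in S^0$, $\bar Z_3\in S^2$ and $\rho\in S^{-4}$. It follows that
\begin{equation}
\delta Z_3\in S_o^{-1}\,,\qquad \delta(ds_4^2),\ \delta Z_a,\ \delta\Theta_a,\ \delta T\in S_o^{-3}\,,\qquad \delta\beta\in S_o^{-4}\,. \label{est}
\end{equation}
For $h=0$, the dipole is linear in $s$ and drops out of $Z_3$, while $Z_a,\Theta_a\in S^{-2}$ and $\bar Z_3\in S^0$. In that case $\delta Z_3\in S^{-2}$ and $\delta T\in S^{-4}$. All these differences tend to zero with $b$.

It remains to find $k$. Choose a smooth one-form $\hat k$ on $X_b$, depending continuously on $b$, that equals $\bar k$ at large $r$ and equals $\bar k$ everywhere when $b=0$. We must solve
\begin{equation}
(dk')^{1,1}=T'\,,\qquad T'\equiv\tfrac12T-(d\hat k)^{1,1}\,,
\end{equation}
and then set $k=\hat k+k'$. The form $T'$ satisfies $\ddb T'=0$, has zero periods, and tends to zero in $S^{-3}_o$ as $b\to0$. The equation does not involve the metric, and we solve it in two steps.

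First, let $B_i\subset X_b$ be the preimage of a small ball around $p_i$. The Grauert-Riemenschneider theorem \cite{GrR} gives $H^{2,1}_{\bar\partial}(B_i)=0$, so $\partial T'=-\bar\partial\varpi$ for some $(2,0)$-form $\varpi$. The form $T'+\varpi+\bar\varpi$ is closed and has no period on $E_i$, which generates $H_2(B_i)$. It therefore equals $dk_i$, and $(dk_i)^{1,1}=T'$ on $B_i$. (The same argument on a ball proves the local statement of Section \ref{vary}.) By the open mapping theorem, the $k_i$ can be chosen to tend to zero with $T'$. We cut them off and subtract their contributions from $T'$. The remainder, $T''$, vanishes near the $E_i$ and so is a smooth form on $\IC^2$.

Second, use the flat metric on $\IC^2$, with Hodge Laplacian $\Delta$, and define
\begin{equation}
k''=2\,d^*\Delta^{-1}(T'')^+\in S^{-2}\,. \label{kflat}
\end{equation}
Then $(dk'')^+=(T'')^+$, so $T''-(dk'')^{1,1}$ is a function times the flat K\"ahler form. Since $\ddb$ annihilates this form, the function is harmonic. It decays, and so it vanishes. The pull-back of $k''$ to $X_b$, plus the cut-off $k_i$, is the required $k'$.

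We also need to know that $T''\in S^{-4}$ implies $k''\in S^{-3}$, with no logarithm. Expanding the Green function in (\ref{kflat}) shows that this holds provided $\int(T'')^+$ over large balls stays bounded. Every constant self-dual form is $i\ddb q$ for a quadratic function $q$. Let $\chi$ be a cut-off function at radius $r$. Then $\int T''\wedge i\ddb(\chi q)=0$ by Stokes' theorem, and the terms in which $\chi$ is differentiated are bounded uniformly in $r$. This proves the claim.

The operator in (\ref{kflat}) commutes with rotations of $z_2$, so the same argument applies to the $\tau$-average of $T''$. We conclude that
\begin{equation}
\delta k\in S_o^{-2}\quad(h=1)\,,\qquad\qquad \delta k\in S^{-3}\quad(h=0)\,, \label{estk}
\end{equation}
and that $k'\to0$ in these spaces as $b\to0$.

\subsection{Regularity and causality}

All the fields are now smooth on $X_b$, and $\eta$ is smooth on $Y$. So (\ref{met}) and (\ref{flux}) define a smooth solution on $\IR\times Y$ as long as $Z_1$ and $Z_2$ are positive. We check this together with $\cQ>0$.

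For $h=1$ we have $Z_a\to1$ at infinity, and $\bar\cQ\to R^2$ by (\ref{Qbar}). Since $\bar Z_3\in S^2$ and $\bar k\in S^1$, the estimates (\ref{est}) and (\ref{estk}) give $\delta\cQ=O(r^{-1})$. For $h=0$ we have
\begin{equation}
Z_a=\frac1{r^2}\sum_iQ_a^i+O(r^{-3})\,,\qquad Z_3=R^2+O(r^{-2})\,,\qquad k=O(r^{-3})\,. \label{adsfall}
\end{equation}
In both cases, $Z_a$ and $\cQ$ are positive outside a compact set that is independent of $b$. On that compact set, the fields converge uniformly as $b\to0$ to the collinear solution, for which $Z_a>0$ and (\ref{Qpos}) holds. For small $b$, the solution is therefore smooth and $u$ is a global time function. In particular, it is stably causal.

There is also no horizon. If a vector $W$ on $Y$ has $\eta(W)>0$, then $W+\lambda\partial_u$ is timelike and future-directed for large $\lambda$. Any two points of $Y$ are joined by a path on which $\eta>0$, since one can add turns around the $v$-circle. Every point can thus send signals to, and receive signals from, the asymptotic region. This proves (i).

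The circle bundle over each $E_i$ is a Hopf three-sphere. Since $X_b$ is simply connected and the fiber can be contracted in this sphere, $Y$ is simply connected. The Gysin sequence gives $b_2(Y)=n-1$, so the number of bubbles is arbitrary.

\subsection{Asymptotics at infinity}

For $h=0$, insert (\ref{adsfall}) and $\beta=O(r^{-3})$ into (\ref{met}). Up to corrections that are $O(r^{-1})$ in an orthonormal frame, this gives
\begin{equation}
ds_6^2=\frac{r^2}{\ell_0^2}\big(-dt^2+dy^2\big)+\ell_0^2\Big(\frac{dr^2}{r^2}+d\Omega_3^2\Big)\,,\qquad \ell_0^4=\sum_{i,j}Q_1^iQ_2^j\,,
\end{equation}
with $y\sim y+2\pi R$. The solution is asymptotic to $AdS_3\times S^3$.

For $h=1$ the coordinates $z$ are not adapted to infinity, because $\partial_v$ at fixed $z$ includes a rotation. We use instead the coordinates of (\ref{LMmet}), and let $x^j$ be the Cartesian coordinates $(z_1,\zeta e^{i\phi})$ on the reference $\IR^4$. The coordinate $z_2$ is $e^{iv}$ times a function of $x$ of order $r$. So each index $v$ on a tensor from the base costs a factor of $r$, and averaging over $v$ at fixed $x$ is the same as averaging over $\tau$. In the following estimates each $x$-derivative improves the decay by one power, while $v$-derivatives leave it unchanged.

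Let $\gamma=ds_6^2-\overline{ds}{}^2_6$. From (\ref{met}), (\ref{est}) and (\ref{estk}), together with $\bar Z_3\in S^2$, $\bar k\in S^1$ and $\beta\in S^{-3}$, we find
\begin{equation}
\gamma_{vv}=O(r^{-1})\,,\qquad \gamma_{vj}=O(r^{-2})\,,
\end{equation}
and all other components are $O(r^{-3})$. The $v$-averages, which we denote by $[\,\cdot\,]$, decay faster by one power.

The slowly decaying oscillations can be removed by a change of coordinates. Shift $u\to u+\chi$ and $x^j\to x^j+\xi^j$, where $\chi$ and $\xi^j$ have zero average and solve
\begin{equation}
2\,\partial_v\chi=\gamma_{vv}-[\gamma_{vv}]\,,\qquad \partial_v\xi^j=\partial_j\chi-\gamma_{vj}+[\gamma_{vj}]\,.
\end{equation}
Then $\chi=O(r^{-1})$ and $\xi^j=O(r^{-2})$. Since the reference metric is $-2\,du\,dv+R^2dv^2+dx^jdx^j+O(r^{-2})$, the shift yields
\begin{equation}
ds_6^2=\overline{ds}{}^2_6+[\gamma_{vv}]\,dv^2+O(r^{-3})\,,\qquad [\gamma_{vv}]=O(r^{-2})\,.
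\end{equation}
The metric therefore differs from that of $\IR^{1,4}\times S^1$ by $O(r^{-2})$, and all its first derivatives are $O(r^{-3})$. The same counting in (\ref{flux}) gives ${\cal G}=O(r^{-3})$, and the dilaton is $O(r^{-2})$. This proves (ii).

There is no conflict with the absence of asymptotically flat solutions noted in \cite{Hair,Nie}. That statement concerns the reduction to five dimensions along $\partial_v$ at fixed $z$, and in our solutions this circle grows at infinity.

\subsection{The absence of a hyper-K\"ahler frame}

Assume now that the $p_i$ do not lie on a complex line. We will show that \emph{no non-zero local vector field on $Y$ preserves the $\Xi^A$}. We use the fact that the base is real analytic, since its potential solves an analytic elliptic equation. As $\int_{E_i}\rho=2\pi$, the Ricci form is non-zero on a dense open set. It is self-dual, so it is invertible there.

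Suppose that such vector fields exist, and consider their germs at a point where $\rho\neq0$. The contact form $|\rho|^{-1/2}\eta$ and the metric $|\rho|^{1/2}ds_4^2$ on its kernel are invariant under (\ref{scale}). Together with the Reeb field, they define a Riemannian metric that our vector fields must preserve. The space of germs is therefore finite-dimensional. Since $\partial_v$ rotates the $\Xi^A$ into one another, it acts on this space, and there is a complex eigenvector:
\begin{equation}
N=\Lambda\,\partial_v+\cV\neq0\,,\qquad \eta(\cV)=0\,,\qquad [\partial_v,N]=-i\nu N\,,\qquad \nu\in\IC\,.
\end{equation}

The flow of $N$ can only change $\eta$ and $ds_4^2$ as in (\ref{scale}). Using $\cL_N\eta=d\Lambda-\iota_\cV\rho$, we obtain
\begin{equation}
D\Lambda=\iota_\cV\rho\,,\qquad D_m\cV_n+D_n\cV_m=i\nu\Lambda\,g_{mn}\,, \label{ckv}
\end{equation}
where $D=\nabla+i\nu\beta$ and $g$ is the base metric. Differentiate the second equation and permute the indices, as one does for Killing vectors. This expresses $D_mD_n\cV_p$ in terms of $D\Lambda$ and commutators of derivatives, and hence as the curvature of the base acting linearly on $\cV$.

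It follows that $(\Lambda,\cV,D\cV)$ is a parallel section for an analytic linear connection defined on all of $Y$. Local parallel sections of an analytic connection extend along every path, by the argument of \cite{Nom}. Since $Y$ is simply connected, $N$ extends globally, and it preserves the $\Xi^A$ everywhere by analyticity. Periodicity in $v$ makes $\nu$ an integer. Replacing $N$ by its complex conjugate if necessary, we may assume that $\nu\geq0$. Finally, the curvature is $O(r^{-4})$, so integrating $|DD\cV|\leq Cr^{-4}|\cV|$ along rays gives $\cV=O(r)$.

We now bring in the complex structure. Away from the $E_i$, equation (\ref{struct}) gives
\begin{equation}
\eta=i\,\frac{dw}w-i\,\partial f\,,\qquad \Xi^1+i\,\Xi^2=i\,dw\wedge dz_1\wedge dz_2\,. \label{hol}
\end{equation}
Write $N(z_j)=w^\nu F_j$, where $F_j$ is independent of $v$. Applying $\cL_N$ to $dz_j\wedge(\Xi^1+i\Xi^2)=0$ shows that $F_j$ is holomorphic. By Hartogs' theorem it is entire on $\IC^2$. At infinity $|w|\to1$ and $\cV=O(r)$, so $F=(F_1,F_2)$ is an affine function.

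This function vanishes at every $p_i$. For $\nu>0$, the reason is that $N(z_j)$ is bounded near $E_i$ while $|w|\to\infty$. For $\nu=0$, the vector $F(p_i)$ is the image of $\cV$ under the blow-down map at each point of $E_i$. It must then lie in every complex line through the origin of $\IC^2$.

An affine function that vanishes at non-collinear points is zero, so $N(z_j)=0$. Now write $N(w)=w^{\nu+1}F_0$, with $F_0$ independent of $v$. Invariance of the three-form in (\ref{hol}) requires $d(w^{\nu+1}F_0)\wedge dz_1\wedge dz_2=0$, and the $dv$ component gives $(\nu+1)F_0=0$. Thus $N(w)=0$, and (\ref{hol}) gives $\Lambda=\eta(N)=0$. The first equation in (\ref{ckv}) then forces $\cV=0$. This contradicts $N\neq0$ and proves our claim.

We must still exclude a frame built on other Killing spinors. If there were additional Killing spinors on some open set, the R-symmetry would raise their number to eight. The dilatino equation would then switch off the tensor multiplet. The solution would locally be a Lie group with a bi-invariant metric, whose Killing spinors are invariant under a transitive group of translations \cite{GMR,CFS}. These translations would give non-zero vector fields preserving the $\Xi^A$, which is impossible. Hence $\partial_u$ and the $\Xi^A$ are unique up to constant rescalings and rotations.

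The distribution $\ker\eta$ is contact on a dense set, so $d\beta\neq0$ on a dense set in any hyper-K\"ahler frame. By Section \ref{frames}, such a frame would give a vector field preserving the $\Xi^A$, and so none exists. Similarly, a Killing vector that preserves the supersymmetries must project to zero on $Y$, and is therefore a constant multiple of $\partial_u$. This proves (iii).

\section{Conclusions}

We have shown that a $v$-independent base for six-dimensional BPS solutions is locally either hyper-K\"ahler or scalar-flat K\"ahler, and that every scalar-flat K\"ahler metric can be used. On such a base, the linear BPS equations describe the first two orders of the deformation theory of the metric, and the bubble equations are periods of the form $T$. Applying this to blow-ups of $\IC^2$ gave smooth, causal solutions with arbitrarily many bubbles and with either $AdS_3\times S^3$ or flat asymptotics. When the points are not collinear, these solutions have no hyper-K\"ahler frame, and they cannot be reduced to supersymmetric solutions in five dimensions along any spatial circle.

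In the flat frame of (\ref{LMmet}), moving the points off the line breaks translation invariance along the $y$-circle. The new solutions can thus be viewed as waves on a collection of supertubes, in which the non-linear layer of the BPS equations itself fluctuates. It would be interesting to compute their momentum charge and to identify the dual states in the D1-D5 CFT.

Our construction has limits. It reaches every complex blow-up at distinct points and every K\"ahler class, but only for metrics in which the points lie close to a line. Far from this region we do not know whether $Z_a$ and $\cQ$ stay positive, or whether there are scaling solutions. The identities (\ref{key}) hold there as well, and they hold on ambipolar bases away from the critical surfaces, so they should be useful in settling these questions. Finally, our families are finite-dimensional because we kept the isometry $\partial_v$. Removing it will require a deformation theory for the three closed forms $\Xi^A$ themselves.

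\begin{thebibliography}{99}

\bibitem{GMR} J.~B.~Gutowski, D.~Martelli and H.~S.~Reall, ``All supersymmetric solutions of minimal supergravity in six dimensions,'' hep-th/0306235.

\bibitem{CM} M.~Cariglia and O.~A.~P.~Mac Conamhna, ``The general form of supersymmetric solutions of $N=(1,0)$ $U(1)$ and $SU(2)$ gauged supergravities in six dimensions,'' hep-th/0402055.

\bibitem{BGSW} I.~Bena, S.~Giusto, M.~Shigemori and N.~P.~Warner, ``Supersymmetric solutions in six dimensions: a linear structure,'' arXiv:1110.2781.

\bibitem{LM} O.~Lunin and S.~D.~Mathur, ``AdS/CFT duality and the black hole information paradox,'' hep-th/0109154.

\bibitem{LMM} O.~Lunin, J.~M.~Maldacena and L.~Maoz, ``Gravity solutions for the D1-D5 system with angular momentum,'' hep-th/0212210.

\bibitem{BW} I.~Bena and N.~P.~Warner, ``Bubbling supertubes and foaming black holes,'' hep-th/0505166.

\bibitem{BGL} P.~Berglund, E.~G.~Gimon and T.~S.~Levi, ``Supergravity microstates for BPS black holes and black rings,'' hep-th/0505167.

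\bibitem{Hab} I.~Bena, S.~Giusto, R.~Russo, M.~Shigemori and N.~P.~Warner, ``Habemus superstratum! A constructive proof of the existence of superstrata,'' arXiv:1503.01463.

\bibitem{AF} I.~Bena, S.~Giusto, E.~J.~Martinec, R.~Russo, M.~Shigemori, D.~Turton and N.~P.~Warner, ``Asymptotically-flat supergravity solutions deep inside the black-hole regime,'' arXiv:1711.10474.

\bibitem{Shig} M.~Shigemori, ``Superstrata,'' arXiv:2002.01592.

\bibitem{GHW} B.~Ganchev, A.~Houppe and N.~P.~Warner, ``Elliptical and purely NS superstrata,'' arXiv:2207.04060.

\bibitem{LMT} O.~Lunin, S.~D.~Mathur and D.~Turton, ``Adding momentum to supersymmetric geometries,'' arXiv:1208.1770.

\bibitem{GR} S.~Giusto and R.~Russo, ``Superdescendants of the D1D5 CFT and their dual 3-charge geometries,'' arXiv:1311.5536.

\bibitem{BNW} N.~Bobev, B.~E.~Niehoff and N.~P.~Warner, ``New supersymmetric bubbles on $AdS_3\times S^3$,'' arXiv:1204.1972.

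\bibitem{LeB91} C.~LeBrun, ``Explicit self-dual metrics on $\IC P_2\#\cdots\#\IC P_2$,'' J.\ Diff.\ Geom.\ {\bf 34} (1991) 223.

\bibitem{Float} I.~Bena, S.~Giusto, C.~Ruef and N.~P.~Warner, ``Supergravity solutions from floating branes,'' arXiv:0910.1860.

\bibitem{Hair} N.~Bobev, B.~Niehoff and N.~P.~Warner, ``Hair in the back of a throat: non-supersymmetric multi-center solutions from K\"ahler manifolds,'' arXiv:1103.0520.

\bibitem{Nie} B.~E.~Niehoff, ``Non-supersymmetric, multi-center solutions with topological flux,'' arXiv:1308.6335.

\bibitem{TWW} A.~Tyukov, R.~Walker and N.~P.~Warner, ``The structure of BPS equations for ambi-polar microstate geometries,'' arXiv:1807.06596.

\bibitem{BBW} I.~Bena, N.~Bobev and N.~P.~Warner, ``Spectral flow, and the spectrum of multi-center solutions,'' arXiv:0803.1203.

\bibitem{NW} B.~E.~Niehoff and N.~P.~Warner, ``Doubly-fluctuating BPS solutions in six dimensions,'' arXiv:1303.5449.

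\bibitem{LeB92} C.~LeBrun, ``Twistors, K\"ahler manifolds, and bimeromorphic geometry. I,'' J.\ Amer.\ Math.\ Soc.\ {\bf 5} (1992) 289.

\bibitem{HV} J.~Han and J.~A.~Viaclovsky, ``Deformation theory of scalar-flat K\"ahler ALE surfaces,'' arXiv:1605.05267.

\bibitem{LMc} R.~B.~Lockhart and R.~C.~McOwen, ``Elliptic differential operators on noncompact manifolds,'' Ann.\ Scuola Norm.\ Sup.\ Pisa {\bf 12} (1985) 409.

\bibitem{AP} C.~Arezzo and F.~Pacard, ``Blowing up and desingularizing constant scalar curvature K\"ahler manifolds,'' Acta Math.\ {\bf 196} (2006) 179.

\bibitem{HL} H.-J.~Hein and C.~LeBrun, ``Mass in K\"ahler geometry,'' Commun.\ Math.\ Phys.\ {\bf 347} (2016) 183.

\bibitem{GrR} H.~Grauert and O.~Riemenschneider, ``Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen,'' Invent.\ Math.\ {\bf 11} (1970) 263.

\bibitem{Nom} K.~Nomizu, ``On local and global existence of Killing vector fields,'' Ann.\ Math.\ {\bf 72} (1960) 105.

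\bibitem{CFS} A.~Chamseddine, J.~Figueroa-O'Farrill and W.~Sabra, ``Supergravity vacua and Lorentzian Lie groups,'' hep-th/0306278.

\end{thebibliography}
\end{document}
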